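\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\newcommand{\N}{\mathbb N}
\newcommand{\cond}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sH}{\mathscr H}
\newcommand{\compl}{\overset{c}{\hookrightarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Factorization in Bourgain--Rosenthal--Schechtman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $1<p<\infty$ and $\omega\le\alpha<\omega_1$. We prove that the
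  Bourgain--Rosenthal--Schechtman space $R_\alpha^p$ is primary, and that its identity factors
  through $T$ or through $\Id-T$ for every operator $T$ on it. The factorization theorem holds in
  all separable rearrangement invariant spaces with non--trivial Boyd indices, and for these spaces
  it answers a question of Konstantos, Motakis and Speckhofer. Its proof iterates Bourgain's
  localization method along the countable ordinals. To deduce primariness, we show that
  $R_\alpha^p$ absorbs each of its complemented subspaces. In particular, for $p\ne2$ the space
  $L^p$ has uncountably many mutually non--isomorphic primary complemented subspaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
A \emph{forest} is a countable partially ordered set $\T$ without infinite chains such that
$t^-=\{s\in\T: s<t\}$ is a chain for every node $t$. Its maximal chains are called
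\emph{branches}. We equip $\Omega_\T=\{-1,1\}^\T$ with the uniform product measure and write $r_t$,
$t\in\T$, for the coordinate functions. For $c\subset\T$, the conditional expectation with respect
to $(r_t)_{t\in c}$ is denoted by $\cond_c$. If $c$ is finite, $L(c)$ is the space of all functions
of these coordinates. We also put $\Omega_n=\{-1,1\}^n$ for $n\ge0$. Scalars are real, and
operators are bounded and linear.

Throughout, $E$ is a separable rearrangement invariant space on $[0,1]$ with $\|1\|_E=1$ whose Boyd
indices satisfy $1<p_E\le q_E<\infty$. The main example is $E=L^p$, $1<p<\infty$. Since $\|f\|_E$
depends only on the distribution of $|f|$, we use this norm on other probability spaces as well.
Let $R^E(\T)$ be the completion of
\begin{equation*}
  \operatorname{span}\bigcup\{L(b): b\text{ is a branch of }\T\}
\end{equation*}
under $\|\cdot\|_E$.

Put $\T_0=\emptyset$. Let $\T_{\alpha+1}$ be $\T_\alpha$ together with a new least node. For a
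countable limit ordinal $\alpha$, let $\T_\alpha=\bigsqcup_{0<\beta<\alpha}\T_\beta$, where nodes of
different summands are incomparable. The \emph{Bourgain--Rosenthal--Schechtman spaces}~\cite{BRS}
are
\begin{equation*}
  R_\alpha^E=R^E(\T_\alpha),\qquad R_\alpha^p=R_\alpha^{L^p},\qquad \alpha<\omega_1.
\end{equation*}
Thus $R_{\alpha+1}^p$ is the sum of two disjointly supported copies of $R_\alpha^p$, and at a limit
stage one takes the independent sum of all the preceding spaces.

We will use the following known facts.
\begin{itemize}
\item Each $R_\alpha^p$ is complemented in $L^p$, and for $p\neq2$ uncountably many of these spaces
  are mutually non--isomorphic~\cite{BRS}. In fact, different limit ordinals give non--isomorphic
  spaces~\cite{alspach}.

\item Conditional expectations are contractions on $E$, and $\|f\|_1\le\|f\|_E$;
  see~\cite[Section~2.a]{LT}.

\item For every finite martingale difference sequence $(d_k)$, and for all functions $g_k$ and
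  increasing $\sigma$--algebras $\mathcal F_k$,
  \begin{gather}
    C_E^{-1}\Big\|\sum_k d_k\Big\|_E\le\Big\|\Big(\sum_k d_k^2\Big)^{1/2}\Big\|_E
    \le C_E\Big\|\sum_k d_k\Big\|_E,\label{eq:burkholder}\\
    \Big\|\Big(\sum_k\cond(g_k\,|\,\mathcal F_k)^2\Big)^{1/2}\Big\|_E
    \le C_E\Big\|\Big(\sum_k g_k^2\Big)^{1/2}\Big\|_E.\label{eq:stein}
  \end{gather}
  In $L^p$ these are the inequalities of Burkholder~\cite{burkholder} and Stein~\cite{stein}. They
  pass to $E$ by Boyd's interpolation theorem~\cite[Theorem~2.b.11]{LT}. We also use Doob's maximal
  inequality in $L^r$, $1<r<\infty$.

\item If $1<a<\infty$ and $F_k\geq 0$ are independent, then by Rosenthal's
  inequality~\cite{rosenthal}
  \begin{equation}\label{eq:rosenthal}
    \Big\|\sum_kF_k\Big\|_a\quad\text{is equivalent to}\quad
    \max\Big\{\Big(\sum_k\|F_k\|_a^a\Big)^{1/a},\ \sum_k\|F_k\|_1\Big\},
  \end{equation}
  with constants that depend only on $a$.

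\item Ky Fan's lemma~\cite[9.10]{DJT}: let $\mathcal C$ be a convex family of continuous affine
  functions on a compact convex set. If each member of $\mathcal C$ is non--negative somewhere,
  then there is a point at which all of them are non--negative.
\end{itemize}

We write $Y\compl X$ if $Y$ is isomorphic to a complemented subspace of $X$. We say that $X$
\emph{absorbs its complemented subspaces} if $X\oplus Y\simeq X$ whenever $Y\compl X$. For such
a space,
\begin{equation}\label{eq:decomposition}
  X\compl W\compl X\qquad\text{implies}\qquad W\simeq X,
\end{equation}
because $W\simeq X\oplus Y$ for some $Y\compl X$. Pe{\l}czy\'nski's decomposition method derives
absorption from an isomorphism between $X$ and one of its $\ell^r$--sums. The spaces $R^p_\alpha$
come with independent sums instead, and an operator on $L^p$ need not act boundedly on those. We
will therefore have to prove absorption by other means.

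\section{Main results}\label{sec:results}

\noindent
This section contains our three theorems, their relation to earlier work and an outline of the
method. The proofs are completed in Section~\ref{sec:sums}.

\begin{thm}\label{thm:factorization}
  Let $\omega\le\alpha<\omega_1$. There is a constant $C$ with the following property. For every
  operator $T$ on $R_\alpha^E$ there are operators $U,V$ such that the diagram
  \begin{equation*}
    \vcenter{\xymatrix{
      R_\alpha^E \ar[r]^{\Id} \ar[d]_V & R_\alpha^E\\
      R_\alpha^E \ar[r]_H & R_\alpha^E \ar[u]_U
    }}
    \qquad \|U\|\|V\|\le C
  \end{equation*}
  commutes for $H=T$ or for $H=\Id-T$. If $\alpha$ is a limit ordinal, then $C$ depends only
  on~$E$.
\end{thm}

In the terminology of~\cite{AK}, the spaces $R_\alpha^E$ have the \emph{uniform primary
factorization property}. Consequently, the operators through which the identity does not factor
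form the unique maximal ideal in the algebra of operators on $R_\alpha^E$; see~\cite{DJ,AK}. The
closest earlier results are the following.
\begin{itemize}
\item Konstantos and Motakis~\cite{KM1} proved the primary factorization property for
  $R_\omega^p$. Konstantos and Speckhofer~\cite{KS} treated the case $\alpha=\omega$ in Haar system
  Hardy spaces.

\item For limit ordinals $\alpha$, Konstantos and Motakis~\cite{KM2} reduced operators on
  $R_\alpha^p$ to diagonal ones, and they factored the identity through operators with large
  diagonal.
\end{itemize}
Konstantos, Motakis and Speckhofer ask in~\cite[Problem~7]{KMS} whether the primary factorization
property holds for all $\omega\le\alpha<\omega_1$. Theorem~\ref{thm:factorization} gives a positive
answer in $L^p$, $1<p<\infty$, and whenever the Boyd indices are non--trivial. Their question is
also posed for endpoint spaces such as $L^1$ and $H^1$, which we do not treat.

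The proof follows Bourgain's localization method~\cite{bourgain}, in the form in which
Lechner~\cite{lechner} applied it to sums of finite dimensional mixed norm Hardy spaces. From
there we take the three steps below, and the idea of working with a class of block bases that is
stable under reiteration.
\begin{itemize}
\item Replace the given operator by a block diagonal one.
\item Solve a finite dimensional factorization problem by a Ramsey argument and a choice of signs.
\item Glue the local solutions together.
\end{itemize}
Here the summands are infinite dimensional, so the last two steps have to be repeated along the
ordinals below $\alpha$. This causes two difficulties. The diagonal of an operator may vary with
the height in the forest, and any loss in the constants would accumulate. We remove both by passing
to a model space $Z_\alpha$, in which all coefficients are attached to whole branches and every step
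is carried out with operators of norm one.

The second theorem replaces Pe{\l}czy\'nski's decomposition method.

\begin{thm}\label{thm:absorption}
  Let $1<p<\infty$ and $\omega\le\alpha<\omega_1$. Then $R_\alpha^p$ absorbs its complemented
  subspaces.
\end{thm}

Its proof uses sums that combine an $\ell^p$--norm with a Hilbertian norm. These go back to
Rosenthal~\cite{rosenthal}; see also Johnson and Odell~\cite{JO}, who proved that Rosenthal's space
$X_p$ is primary. Following Johnson and Jones~\cite{JJ}, we make a given projection bounded on a
weighted $L^2$--space. The main point is to remove the weight again, which is done in
Lemma~\ref{lem:levels} and Proposition~\ref{pro:absorption}.

A Banach space $X$ is called \emph{primary} if $X\simeq Y\oplus W$ implies $Y\simeq X$ or
$W\simeq X$. The space $L^p$ is primary, see~\cite{AEO}. The catalogue of primary spaces
in~\cite{AK} lists $R_\omega^p$, with reference to~\cite{KM1}, but none of the spaces $R_\alpha^p$
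with $\alpha\ge\omega\cdot2$.

\begin{thm}\label{thm:primary}
  Let $1<p<\infty$ and $\omega\le\alpha<\omega_1$. Then $R_\alpha^p$ is primary. In particular, for
  $p\neq2$ there are uncountably many mutually non--isomorphic primary complemented subspaces of
  $L^p$.
\end{thm}

\section{Model spaces and admissible pairs}\label{sec:model}

\noindent
We first define the spaces $Z_\alpha$ and the pairs of operators with which we pass between them.
Then we show that such pairs can be reiterated, and we compare $Z_\alpha$ with $R_\alpha^E$.

\subsection{The model spaces}\label{subsec:model}

A \emph{system} $\sA$ consists of a probability space $\Omega$ and a non--empty countable set of
\emph{blocks} $b$. Each block carries a finite $\sigma$--algebra $\mathcal F_b$ and a multiplicity
$m_b\in\N$. Consider the finitely supported families $f=(f_b)$ of $\mathcal F_b$--measurable
functions $f_b:\Omega\to\ell^2_{m_b}$, and put
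\begin{equation*}
  Sf=\Big(\sum_b|f_b|^2\Big)^{1/2},\qquad \|f\|=\|Sf\|_E.
\end{equation*}
The completion is denoted by $Z(\sA)$. The coordinate projection onto any set of blocks is a
contraction. We write $P_b$ for the projection onto the block $b$; it has finite rank. An operator
on $Z(\sA)$ is \emph{diagonal} if it commutes with every $P_b$.

We need three constructions.
\begin{itemize}
\item $\sH_m$ has a one point probability space and one block, of multiplicity $m$. Thus
  $Z(\sH_m)=\ell^2_m$.
\item $n*\sA$ lives on $\Omega_n\times\Omega$. It has the blocks and multiplicities of $\sA$, and
  the $\sigma$--algebras $2^{\Omega_n}\otimes\mathcal F_b$. We view the elements of $Z(n*\sA)$ as
  functions from $\Omega_n$ to $Z(\sA)$.
\item The \emph{independent sum} $\bigsqcup_k\sA_k$ of countably many systems lives on the product
  of their probability spaces. Its set of blocks is the disjoint union of theirs.
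\end{itemize}
Now define
\begin{align*}
  \sA_n&=n*\sH_{n+1} &&\text{if $1\le n<\omega$},\\
  \sA_{\alpha+1}&=1*\sA_\alpha &&\text{if $\alpha\ge\omega$},\\
  \sA_\alpha&=\textstyle\bigsqcup_{0<\beta<\alpha}\sA_\beta &&\text{if $\alpha$ is a limit ordinal},
\end{align*}
and put $Z_\alpha=Z(\sA_\alpha)$.

These systems have a concrete description. Call a node of $\T_\alpha$ \emph{terminal} if only
finitely many nodes lie above it. Let $\ell(b)$ be the number of terminal nodes of a branch $b$,
and call the set of its other nodes the \emph{stem} of $b$. Then $\sA_\alpha$ lives on
$\Omega_{\T_\alpha}$, its blocks are the branches of $\T_\alpha$, and
\begin{equation*}
  \mathcal F_b=\sigma(r_t:t\in b),\qquad m_b=\ell(b)+1.
\end{equation*}
For $\alpha\ge\omega$ the following two properties are immediate by induction on $\alpha$.
\begin{enumerate}[\quad(T1)]
\item A terminal node lies on exactly one branch, and every other node lies on infinitely many.
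\item For every branch $b$ and every $M\in\N$, some branch $b'$ has the same stem as $b$ and
  satisfies $\ell(b')=M$.
\end{enumerate}

\subsection{Admissible pairs}\label{subsec:admissible}

For a measure preserving map $\varphi:\Omega'\to\Omega$ we define
$\cond_\varphi:L^1(\Omega')\to L^1(\Omega)$ by
$(\cond_\varphi g)\circ\varphi=\cond(g\,|\,\varphi)$.

\begin{dfn}\label{dfn:admissible}
  Let $\sA$ and $\sA'$ be systems on $\Omega$ and $\Omega'$. Operators $J:Z(\sA)\to Z(\sA')$ and
  $Q:Z(\sA')\to Z(\sA)$ with $QJ=\Id$ form an \emph{admissible pair $(Q,J)$ from $\sA$ to $\sA'$}
  if there are an injection $u$ from the blocks of $\sA$ to the blocks of $\sA'$ and a measure
  preserving map $\varphi:\Omega'\to\Omega$ such that
  \begin{enumerate}[\quad({A}1)]
  \item $JP_b=P_{u(b)}J$ and $P_bQ=QP_{u(b)}$ for all blocks $b$ of $\sA$,
  \item $S(Jf)=(Sf)\circ\varphi$ and $S(Qg)\le\cond_\varphi(Sg)$ for all finitely supported $f,g$.
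  \end{enumerate}
  If such a pair exists, we write $\sA\preceq\sA'$.
\end{dfn}

By (A2), $J$ and $Q$ are contractions, so it is enough to define them on finitely supported
families. By (A1), $QDJ$ is diagonal whenever $D$ is diagonal.

\subsection{Reiterating admissible pairs}\label{subsec:reiteration}

\begin{lem}\label{lem:reiteration}
  Each of the following constructions gives an admissible pair.
  \begin{enumerate}[(i)]
  \item The composition of two admissible pairs.
  \item The pair $(\Id\otimes Q,\Id\otimes J)$ from $n*\sA$ to $n*\sA'$, where $(Q,J)$ is
    admissible from $\sA$ to $\sA'$.
  \item The pair from $\bigsqcup_k\sA_k$ to $\bigsqcup_k\sA_k'$ that acts on the $k$--th summand as
    a given admissible pair $(Q_k,J_k)$.
  \item The coordinate projection and inclusion that belong to a subfamily of an independent sum,
    or to $m$ of the coordinates of $\sH_M$.
  \item The pair from $n*\sA$ to $N*\sA$ given by
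    \begin{equation}\label{eq:sign-pair}
      (Jf)(w)=\xi(w)f(\psi(w)),\qquad
      (Qg)(x)=2^{n-N}\sum_{\psi(w)=x}\xi(w)g(w),
    \end{equation}
    where $\psi:\Omega_N\to\Omega_n$ is measure preserving and $\xi:\Omega_N\to\{-1,1\}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  In each case $QJ=\Id$, (A1) and the identity in (A2) are clear once $\varphi$ has been named. In
  (i) we compose the two maps and use that conditional expectations are positive. In (ii) we take
  $\Id\times\varphi$ and apply (A2) at each point of $\Omega_n$. In (iv) we take the coordinate
  projection, respectively the identity. In (v) we take $\psi\times\Id$ and use the triangle
  inequality. In (iii) let $\varphi$ be the product of the maps $\varphi_k$. If $g_k$ are the
  components of $g$, then $\cond_{\varphi_k}Sg_k=\cond_\varphi Sg_k$, and Minkowski's inequality
  gives
  \begin{equation*}
    S(Qg)\le\Big(\sum_k(\cond_\varphi Sg_k)^2\Big)^{1/2}\le\cond_\varphi(Sg).\qedhere
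  \end{equation*}
\end{proof}

The lemma and induction show that $\sA_\beta\preceq\sA_\gamma$ if $0<\beta\le\gamma$. Let $\alpha$
be a limit ordinal and let $0<\alpha_k<\alpha$, $k\in\N$. We can place each $\sA_{\alpha_k}$ in its
own summand of $\sA_\alpha$. If $\sup_k\alpha_k=\alpha$, we can also place each summand of
$\sA_\alpha$ in its own $\sA_{\alpha_k}$. Hence
\begin{equation}\label{eq:sums}
  \bigsqcup_k\sA_{\alpha_k}\preceq\sA_\alpha,\qquad\text{and}\qquad
  \sA_\alpha\preceq\bigsqcup_k\sA_{\alpha_k}\quad\text{if }\sup_k\alpha_k=\alpha.
\end{equation}
A countable independent sum of copies of $\sA_\alpha$ is itself of the form
$\bigsqcup_k\sA_{\alpha_k}$. Therefore
\begin{equation}\label{eq:stable}
  \bigsqcup_{k\in\N}\sA_\alpha\preceq\sA_\alpha.
\end{equation}

\subsection{Comparison with $R_\alpha^E$}\label{subsec:comparison}

An \emph{initial chain} of a forest is either the empty set or a set $t^-\cup\{t\}$. Branches and
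the sets $t^-$ are initial chains. An estimate of the following kind underlies the complementation
theorem of~\cite{BRS}.

\begin{lem}\label{lem:stein}
  Let $\T$ be a forest. For all initial chains $c_k$ and all functions $g_k$,
  \begin{equation*}
    \Big\|\Big(\sum_k(\cond_{c_k}g_k)^2\Big)^{1/2}\Big\|_E
    \le C_E^2\Big\|\Big(\sum_kg_k^2\Big)^{1/2}\Big\|_E.
  \end{equation*}
  The maximal operator $\M h=\sup_b\cond_b|h|$, where $b$ runs through the branches, is bounded on
  $L^r$ for $1<r<\infty$.
\end{lem}

\begin{proof}
  Call two nodes siblings if they have the same predecessors, and order each set of siblings
  linearly. Identify a node $t$ with the increasing enumeration of $t^-\cup\{t\}$. Let $\le_1$ be
  the lexicographic order on these sequences, with initial segments coming first. Let $\le_2$ be
  defined in the same way after reversing the order of each set of siblings. Both are linear
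  orders, and $s\le t$ holds if and only if $s\le_1t$ and $s\le_2t$.

  For $c=t^-\cup\{t\}$ put $c^i=\{s:s\le_it\}$, and put $\emptyset^i=\emptyset$. Then
  $c=c^1\cap c^2$, so $\cond_c=\cond_{c^1}\cond_{c^2}$ by independence. For fixed $i$ the sets
  $c^i$ are linearly ordered by inclusion. Applying~\eqref{eq:stein} twice gives the first claim,
  and applying Doob's inequality twice gives the second.
\end{proof}

\begin{pro}\label{pro:comparison}
  Let $\beta$ be a countable limit ordinal and let $0\le n<\omega$. Then
  \begin{equation*}
    R_{\beta+n}^E\compl Z_\beta\compl R_{\beta+n}^E.
  \end{equation*}
  For $n=0$, the embeddings and their left inverses have norms bounded by a constant that depends
  only on $E$.
\end{pro}

\begin{proof}
  Let $\T$ be a forest. Add an index $*$, with $r_*=1$ and $*^-=\emptyset$. The Walsh expansion
  shows that each $f$ in the span of the spaces $L(b)$ is uniquely a finite sum
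  \begin{equation*}
    f=\sum_{t\in\T\cup\{*\}}r_tf_t,\qquad f_t\in L(t^-).
  \end{equation*}
  Conversely, all these sums lie in that span. Enumerate the nodes so that predecessors come
  first. Then the summands are martingale differences, and by~\eqref{eq:burkholder} the norm
  $\|f\|_E$ is equivalent to $\|(\sum_tf_t^2)^{1/2}\|_E$.

  We show first that $R_\beta^E\compl Z_\beta$. Write the elements of $Z_\beta$ as scalar families
  $(g_{b,i})$ with $g_{b,i}\in L(b)$ and $1\le i\le m_b$. Assign the terminal nodes of each branch
  $b$ to the indices $(b,i)$, $i\le\ell(b)$. By (T1) we can assign the other nodes and $*$, one
  after another, to distinct indices $(b,m_b)$, in such a way that each node lies on its branch
  $b$. Call this injection $\kappa$. Let $Jf$ have the entry $f_t$ at $\kappa(t)$ and zeros
  elsewhere. Then $J$ is bounded. It has the left inverse
  \begin{equation*}
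    g\mapsto\sum_tr_t\,\cond_{t^-}g_{\kappa(t)},
  \end{equation*}
  which is bounded by Lemma~\ref{lem:stein}.

  Next we show that $Z_\beta\compl R_\beta^E$. Let $\T_\gamma^+$ arise from $\T_\gamma$ by
  extending each branch $b$ by a chain of new nodes $(b,1)<\dots<(b,m_b)$. The operator
  \begin{equation*}
    Z_\beta\to R^E(\T_\beta^+),\qquad g\mapsto\sum_{b,i}r_{(b,i)}g_{b,i},
  \end{equation*}
  is bounded. It has the left inverse $f\mapsto(\cond_bf_{(b,i)})_{b,i}$, which is again bounded by
  Lemma~\ref{lem:stein}.

  It remains to compare $\T_\beta^+$ with $\T_\beta$. Say that one forest embeds in another if it
  is order isomorphic to a subset of it. As in the proof of~\eqref{eq:sums}, $\T_\gamma$ embeds in
  $\T_\delta$ for $\gamma\le\delta$, and a countable disjoint union of forests $\T_{\gamma_k}$,
  $\gamma_k<\delta$, embeds in $\T_\delta$ if $\delta$ is a limit ordinal. Since
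  $\T_k^+=\T_{2k+1}$ for $1\le k<\omega$, induction shows that $\T_\gamma^+$ embeds in $\T_\gamma$
  for all $\gamma\ge\omega$. Finally, if $\T\subset\T'$, then $R^E(\T)$ is a subspace of
  $R^E(\T')$, and $\cond_\T$ is a contractive projection onto it. This proves the proposition for
  $n=0$.

  For general $n$, the space $R_{\beta+n}^E$ is isomorphic to the sum of $2^n$ copies of
  $R_\beta^E$. By~\eqref{eq:stable}, the sum of $2^n$ copies of $Z_\beta$ is isomorphic to a
  complemented subspace of $Z_\beta$. So the general case follows from the case $n=0$.
\end{proof}

\section{Local results}\label{sec:local}

\noindent
Let $T$ be an operator on $Z(\sA')$. We say that $T$ \emph{$\eps$--reduces to a scalar on $\sA$}
if there are an admissible pair $(Q,J)$ from $\sA$ to $\sA'$ and a scalar $\lambda$ such that
\begin{equation*}
  \|QTJ-\lambda\Id\|\le\eps.
\end{equation*}
Composing with a further admissible pair preserves this estimate. The goal of this section is
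Theorem~\ref{thm:local}, which reduces operators to scalars at the cost of finitely many levels of
the forest.

\subsection{A combinatorial lemma in $\ell^2_M$}

\begin{lem}\label{lem:ramsey}
  Given $k,m\in\N$ and $\Gamma,\delta>0$, there is $M\in\N$ with the following property. If
  $G_1,\dots,G_k$ are operators on $\ell^2_M$ of norm at most $\Gamma$, then there are a set
  $\sigma$ of $m$ coordinates and scalars $\lambda_j$ such that the compression of each $G_j$ to
  $\ell^2(\sigma)$ is within $\delta$ of $\lambda_j\Id$.
\end{lem}

\begin{proof}
  Put $\rho=\delta/(2m)$, and choose $K\ge m$ with $\Gamma K^{-1/2}\le\rho$. Split
  $[-\Gamma,\Gamma]$ into finitely many intervals of length at most $\rho$. Color a pair $i<i'$ by
  the list of the intervals that contain the $3k$ matrix entries $G_j(i,i)$, $G_j(i,i')$,
  $G_j(i',i)$. If $M$ is large enough, Ramsey's theorem gives a homogeneous set $i_0<\dots<i_K$.

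  Row $i_0$ of $G_j$ has Euclidean norm at most $\Gamma$, so $|G_j(i_0,i_l)|\le\rho$ for some
  $1\le l\le K$. By homogeneity, $|G_j(i_l,i_{l'})|\le2\rho$ for all $l<l'$. Using column $i_0$ we
  get the same bound for $l>l'$. The entries $G_j(i_l,i_l)$, $l<K$, differ from
  $\lambda_j=G_j(i_0,i_0)$ by at most $\rho$. An $m\times m$ matrix with entries bounded by $2\rho$
  has norm at most $\delta$, so we may take $\sigma=\{i_0,\dots,i_{m-1}\}$.
\end{proof}

\subsection{Quantitative almost--diagonalization}

Random signs have been used in factorization problems since Andrew~\cite{andrew}. For variance
estimates like the one below, see~\cite{lechner:dimension}.

\begin{lem}\label{lem:signs}
  Given $n\ge0$ and $\Gamma,\eps>0$, there is $N\ge n$ with the following property. Let $\Lambda$
  be an operator on the functions on $\Omega_N$ whose norm with respect to $\|\cdot\|_E$ is at most
  $\Gamma$. Then for every system $\sB$, the operator $\Lambda\otimes\Id$ on $Z(N*\sB)$
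  $\eps$--reduces to a scalar on $n*\sB$.
\end{lem}

\begin{proof}
  We write $\langle\cdot,\cdot\rangle$ for the integral of a product and $1_w$ for the indicator of
  a point. Put
  \begin{equation*}
    a_{wv}=\langle\Lambda1_v,1_w\rangle,\qquad\theta=\|1_w\|_E,\qquad w,v\in\Omega_N.
  \end{equation*}
  Every function $h$ satisfies $|\langle h,1_w\rangle|\le2^{-N}\theta^{-1}\|h\|_E$. We apply this
  to $h=\Lambda1_v$, and to $h=\Lambda s$ with $s$ a suitable choice of signs. Together with
  $\|\Lambda1_v\|_1\le\|\Lambda1_v\|_E$ this gives
  \begin{equation*}
    |a_{wv}|\le\Gamma2^{-N},\qquad
    \sum_v|a_{wv}|\le\Gamma2^{-N}\theta^{-1},\qquad
    \sum_w|a_{wv}|\le\Gamma\theta.
  \end{equation*}
  One of the numbers $\theta$ and $2^{-N}\theta^{-1}$ is at most $2^{-N/2}$. Hence
  $\sum_{w,v}|a_{wv}|\le\Gamma2^{N/2}$, and
  \begin{equation}\label{eq:variance}
    \sum_{w,v}a_{wv}^2\le\Gamma^22^{-N/2}.
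  \end{equation}

  \emph{Choosing $\psi$.} Put $\lambda=\sum_wa_{ww}$. List the points of $\Omega_N$ so that
  $a_{ww}$ is non--decreasing, and deal them out cyclically to the $2^n$ points of $\Omega_n$. This
  defines a measure preserving map $\psi$. The sums $s_x=\sum_{\psi(w)=x}a_{ww}$ interlace, so any
  two of them differ by at most $\max_wa_{ww}-\min_wa_{ww}$. Their mean is $2^{-n}\lambda$, and thus
  \begin{equation*}
    |s_x-2^{-n}\lambda|\le2\Gamma2^{-N},\qquad x\in\Omega_n.
  \end{equation*}

  \emph{Choosing the signs.} For $x,y\in\Omega_n$ let
  \begin{equation*}
    Y_{yx}(\xi)=\sum_{\substack{\psi(w)=y,\ \psi(v)=x\\ w\ne v}}\xi(w)\xi(v)a_{wv}.
  \end{equation*}
  The average of $\sum_{x,y}Y_{yx}^2$ over all choices of signs is at most $2\sum_{w,v}a_{wv}^2$.
  By~\eqref{eq:variance} we can fix $\xi$ with $|Y_{yx}|\le2\Gamma2^{-N/4}$ for all $x,y$.

  Let $(Q,J)$ be the pair~\eqref{eq:sign-pair}. Then
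  $Q(\Lambda\otimes\Id)J-\lambda\Id=K\otimes\Id$, where
  \begin{equation*}
    \langle K1_x,1_y\rangle=\delta_{xy}(s_x-2^{-n}\lambda)+Y_{yx}.
  \end{equation*}
  These numbers have modulus at most $\rho=4\Gamma2^{-N/4}$. So for $f\in Z(n*\sB)$ and
  $y\in\Omega_n$ we have
  \begin{equation*}
    S\big((K\otimes\Id)f\big)(y,\cdot)\le2^n\rho\sum_xSf(x,\cdot).
  \end{equation*}
  The right hand side is $4^n\rho$ times a conditional expectation of $Sf$. Therefore
  $\|K\otimes\Id\|\le4^n\rho$, which is at most $\eps$ for large $N$.
\end{proof}

\subsection{Local factorization}

Call a countable limit ordinal $\beta$ \emph{good} if, for every $\eps>0$, every diagonal operator
on $Z_\beta$ $\eps$--reduces to a scalar on $\sA_\beta$. In that case finitely many diagonal
operators $G_1,\dots,G_k$ can be $\eps$--reduced to scalars $\lambda_1,\dots,\lambda_k$ by one and
the same pair. Indeed, reduce $G_1$ by a pair $(Q_1,J_1)$, then reduce the diagonal operator
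$Q_1G_2J_1$, and so on, and compose the pairs.

\begin{thm}\label{thm:local}
  Let $\gamma=\beta+n>0$, where $0\le n<\omega$ and $\beta$ is either $0$ or a good limit ordinal.
  Given $\Gamma,\eps>0$, there is $N\in\N$ such that every diagonal operator $D$ on $Z_{\beta+N}$
  with $\|D\|\le\Gamma$ $\eps$--reduces to a scalar on $\sA_\gamma$.
\end{thm}

\begin{proof}
  Let $N_1$ be the integer that Lemma~\ref{lem:signs} gives for $n$, $\Gamma+1$ and $\eps/2$. Put
  $\delta=8^{-N_1}\min\{1,\eps/2\}$. If $\beta\ne0$, let $\sB=\sB'=\sA_\beta$. If $\beta=0$, let
  $\sB=\sH_{n+1}$ and $\sB'=\sH_M$, where $M$ is given by Lemma~\ref{lem:ramsey} for $k=4^{N_1}$,
  $m=n+1$, the norm bound $2^{N_1}\Gamma$ and $\delta$. In both cases the following holds.
  \begin{itemize}
  \item $\sA_\gamma=n*\sB$, and $N_1*\sB'\preceq\sA_{\beta+N}$ for some $N$ that does not depend
    on $D$.
  \item Any $4^{N_1}$ diagonal operators on $Z(\sB')$ of norm at most $2^{N_1}\Gamma$ can be
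    $\delta$--reduced to scalars on $\sB$ by a single admissible pair.
  \end{itemize}
  By the first statement we may assume that $D$ acts on $Z(N_1*\sB')$.

  For $f\in Z(\sB')$, $g\in Z(N_1*\sB')$ and $w\in\Omega_{N_1}$ we have
  \begin{equation}\label{eq:fibres}
    \|1_w\otimes f\|\le\|f\|\qquad\text{and}\qquad\|g(w)\|\le2^{N_1}\|g\|.
  \end{equation}
  The second estimate holds because $Sg(w,\cdot)$ is at most $2^{N_1}$ times a conditional
  expectation of $Sg$. The same estimates hold for $\sB$. Define $D_{wv}f=(D(1_v\otimes f))(w)$.
  These are diagonal operators on $Z(\sB')$ of norm at most $2^{N_1}\Gamma$, and
  \begin{equation*}
    Dg=\sum_{w,v}1_w\otimes D_{wv}\,g(v).
  \end{equation*}
  Choose an admissible pair $(Q,J)$ from $\sB$ to $\sB'$ and a scalar matrix
  $\Lambda=(\lambda_{wv})$ such that $\|QD_{wv}J-\lambda_{wv}\Id\|\le\delta$ for all $w,v$.
  By~\eqref{eq:fibres},
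  \begin{equation*}
    \|(\Id\otimes Q)D(\Id\otimes J)-\Lambda\otimes\Id\|\le8^{N_1}\delta=\min\{1,\eps/2\}.
  \end{equation*}
  In particular $\|\Lambda\otimes\Id\|\le\Gamma+1$. Let $f_0\in Z(\sB)$ be a constant unit vector
  in one block. Then $\|h\otimes f_0\|=\|h\|_E$ for every function $h$ on $\Omega_{N_1}$, so
  $\|\Lambda\|\le\Gamma+1$. By Lemma~\ref{lem:signs}, $\Lambda\otimes\Id$ $(\eps/2)$--reduces to a
  scalar on $n*\sB$. Composing the pairs finishes the proof.
\end{proof}

\section{Independent sums}\label{sec:sums}

\noindent
In Sections~\ref{subsec:diagonalization} and~\ref{subsec:glueing} we reduce an arbitrary operator
on $Z_\alpha$ to a scalar. In Section~\ref{subsec:isomorphisms} we prove that $Z_\alpha$ absorbs
its complemented subspaces when $E=L^p$. The main results are deduced in
Sections~\ref{subsec:proof-factorization} and~\ref{subsec:proof-primary}.

\subsection{Diagonalization}\label{subsec:diagonalization}

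\begin{lem}\label{lem:diagonalization}
  Let $\alpha$ be a countable limit ordinal, let $T$ be an operator on $Z_\alpha$ and let $\eps>0$.
  Then there are an admissible pair $(Q,J)$ from $\sA_\alpha$ to $\sA_\alpha$ and a diagonal
  operator $D$ such that $\|QTJ-D\|\le\eps$.
\end{lem}

\begin{proof}
  Let $b_1,b_2,\dots$ enumerate the branches of $\T_\alpha$. By induction on $l$ we choose
  \begin{itemize}
  \item a branch $b_l'$ with the same stem as $b_l$, such that $\ell(b_l')\ge\ell(b_l)$ and
    $\ell(b_l')>\ell(b_k')$ for $k<l$,
  \item an injection $j_l:b_l\to b_l'$ that is the identity on the stem,
  \item an isometry $\iota_l:\ell^2_{m_{b_l}}\to\ell^2_{m_{b_l'}}$ that maps unit vectors $e_i$ to
    unit vectors.
  \end{itemize}
  For $h\in L(b_l)$, let $\widetilde h\in L(b_l')$ arise by replacing each variable $r_t$ by
  $r_{j_l(t)}$. Let $J_l(he_i)=\widetilde h\,\iota_l(e_i)$; this maps the block $b_l$ into the
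  block $b_l'$. We will arrange that
  \begin{equation}\label{eq:hump}
    \|P_{b_l'}TP_{b_k'}\|\le\eps4^{-l}\quad\text{and}\quad\|P_{b_k'}TJ_l\|\le\eps4^{-l},
    \qquad k<l.
  \end{equation}

  Suppose that the choices have been made for $k<l$. By (T2) we can take $b_l'$ with
  $\ell(b_l')=M$ as large as we please; then take any $j_l$. The operators $TP_{b_k'}$ have finite
  rank, and the finitely supported families are dense. So the first estimate in~\eqref{eq:hump}
  holds for large $M$.

  The operators $P_{b_k'}T$, $k<l$, have finite rank as well. They are therefore built from
  finitely many functionals $x^*$, which do not depend on $M$. In the block $b_l'$ we have
  $\|\sum_ia_i\widetilde he_i\|=\|h\|_E(\sum_ia_i^2)^{1/2}$, and hence
  \begin{equation*}
    \sum_{i=1}^{M+1}|x^*(\widetilde he_i)|^2\le\|x^*\|^2\|h\|_E^2.
  \end{equation*}
  Sum this over the functionals $x^*$ and over $h$ in a fixed basis of $L(b_l)$. The resulting
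  bound does not depend on $M$. So for large $M$ there are $m_{b_l}$ indices $i$ for which all the
  numbers $x^*(\widetilde he_i)$ are as small as we wish. We let $\iota_l$ map onto these
  coordinates. Since the domain of $J_l$ is a fixed finite dimensional space, this gives the second
  estimate in~\eqref{eq:hump}.

  By (T1), the maps $j_l$ combine to an injection $j:\T_\alpha\to\T_\alpha$ that fixes the
  non--terminal nodes and satisfies $j^{-1}(b_l')=b_l$. The map $\varphi(w)=w\circ j$ of
  $\Omega_{\T_\alpha}$ is measure preserving, and $\cond_\varphi$ maps $L(b_l')$ into $L(b_l)$. Let
  $J$ act as $J_l$ on the block $b_l$, and put $(Qg)_{b_l}=\iota_l^*\cond_\varphi g_{b_l'}$. By
  Minkowski's inequality, $(Q,J)$ is admissible, with $u(b_l)=b_l'$. By~\eqref{eq:hump},
  \begin{equation*}
    \sum_{k\ne l}\|P_{b_k}QTJP_{b_l}\|\le2\eps\sum_l(l-1)4^{-l}\le\eps.
  \end{equation*}
  So $D=QTJ-\sum_{k\ne l}P_{b_k}QTJP_{b_l}$ is a diagonal operator with the required property.
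\end{proof}

\subsection{Glueing}\label{subsec:glueing}

\begin{pro}\label{pro:glueing}
  Let $\alpha$ be a countable limit ordinal and let $\eps>0$. Then every operator on $Z_\alpha$
  $\eps$--reduces to a scalar on $\sA_\alpha$.
\end{pro}

\begin{proof}
  By Lemma~\ref{lem:diagonalization} it suffices to show that $\alpha$ is good. We argue by
  transfinite induction and assume that all smaller limit ordinals are good. Let $D$ be a diagonal
  operator on $Z_\alpha$, and fix $\Gamma>\|D\|$.

  Choose $0<\alpha_1<\alpha_2<\cdots$ with supremum $\alpha$. Write $\alpha_k=\beta_k+n_k$, where
  $n_k<\omega$ and $\beta_k$ is $0$ or a limit ordinal. Let $N_k$ be the integer that
  Theorem~\ref{thm:local} gives for $\alpha_k$, $\Gamma$ and $\eps2^{-k-1}$. Since $\alpha$ is a
  limit ordinal, there are $\delta_1<\delta_2<\dots<\alpha$ with $\delta_k\ge\beta_k+N_k$.

  The diagonal operator $D$ restricts to a diagonal operator $D_k$ on the summand $Z_{\delta_k}$ of
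  $Z_\alpha$. We use $\sA_{\beta_k+N_k}\preceq\sA_{\delta_k}$ and then Theorem~\ref{thm:local}. This
  gives admissible pairs $(Q_k,J_k)$ from $\sA_{\alpha_k}$ to $\sA_{\delta_k}$ and scalars
  $\lambda_k$ such that
  \begin{equation*}
    \|Q_kD_kJ_k-\lambda_k\Id\|\le\eps2^{-k-1}.
  \end{equation*}
  The sequence $(\lambda_k)$ is bounded. So there are a scalar $\lambda$ and an infinite set
  $K\subset\N$ with $\sum_{k\in K}|\lambda_k-\lambda|\le\eps/2$.

  By Lemma~\ref{lem:reiteration}, the pairs $(Q_k,J_k)$, $k\in K$, combine to an admissible pair
  $(Q,J)$ from $\bigsqcup_{k\in K}\sA_{\alpha_k}$ to $\sA_\alpha$. The operator $QDJ$ acts as
  $Q_kD_kJ_k$ on the $k$--th summand, and the projections onto the summands are contractions.
  Hence
  \begin{equation*}
    \|QDJ-\lambda\Id\|\le\sum_{k\in K}\big(\eps2^{-k-1}+|\lambda_k-\lambda|\big)\le\eps.
  \end{equation*}
  Finally, $\sA_\alpha\preceq\bigsqcup_{k\in K}\sA_{\alpha_k}$ by~\eqref{eq:sums}.
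\end{proof}

\subsection{Weights and isomorphisms}\label{subsec:isomorphisms}

In this subsection $\alpha$ is a countable limit ordinal, $E=L^p$ with $2<p<\infty$, and
$Z=Z_\alpha$. Put $a=p/2$ and $q=p/(p-2)$, so that $1/a+1/q=1$. Let $\M$ be the maximal operator of
Lemma~\ref{lem:stein} for $\T_\alpha$. For $0\le g\in L^q(\Omega_{\T_\alpha})$ and $f\in Z$ define
\begin{equation*}
  |f|_g=\Big(\int(Sf)^2g\Big)^{1/2}.
\end{equation*}
By H\"older's inequality, $|f|_g\le\|g\|_q^{1/2}\|f\|$. For the constant weight $g=1$ we get
$|f|_1=\|Sf\|_2$.

The next lemma combines the change of density of Johnson and Jones~\cite{JJ} with the iteration of
Rubio de Francia~\cite{rubio}.

\begin{lem}\label{lem:weight}
  For every operator $P$ on $Z$ there are $g\in L^q$ and a constant $C_0$ such that
  \begin{equation*}
    g\ge1,\qquad \M g\le C_0g,\qquad |Pf|_g^2\le C_0|f|_g^2\quad\text{for all $f\in Z$}.
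  \end{equation*}
\end{lem}

\begin{proof}
  We apply Khintchine's inequality for Hilbert spaces pointwise and integrate. This shows that the
  average of $\|\sum_k\pm f_k\|^p$ over all signs is equivalent to $\|\sum_k(Sf_k)^2\|_a^a$. Hence
  there is a constant $K$ such that
  \begin{equation}\label{eq:MZ}
    \Big\|\sum_k(SPf_k)^2\Big\|_a\le K\Big\|\sum_k(Sf_k)^2\Big\|_a
  \end{equation}
  for all finite families $(f_k)$ in $Z$.

  Fix $0\le h\in L^q$. The set $\{h'\ge0:\|h'\|_q\le K\|h\|_q\}$ is convex and weakly compact. On
  it consider the functions
  \begin{equation*}
    h'\mapsto\sum_k|f_k|_{h'}^2-\sum_k|Pf_k|_h^2.
  \end{equation*}
  They are affine and weakly continuous, and they form a convex family. Each of them is
  non--negative somewhere, by~\eqref{eq:MZ} and the duality of $L^a$ and $L^q$. Ky Fan's lemma
  gives $h'\ge0$ with $\|h'\|_q\le K\|h\|_q$ and $|Pf|_h\le|f|_{h'}$ for all $f\in Z$.

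  Now put $g_0=1$ and $g_{n+1}=g_n'+\M g_n$. With $C_0=2(K+\|\M\|_{L^q\to L^q})$ we have
  $\|g_n\|_q\le(C_0/2)^n$. So $g=\sum_{n\ge0}C_0^{-n}g_n$ lies in $L^q$, and $g\geq1$. The other
  two claims follow from $\M g_n\le g_{n+1}$, $|Pf|_{g_n}\le|f|_{g_{n+1}}$ and
  $\sum_nC_0^{-n}g_{n+1}\le C_0g$.
\end{proof}

Let $g\in L^q$ satisfy $g\ge1$ and $\M g\le C_0g$. A \emph{cell} is a pair $(b,I)$, where $b$ is a
branch and $I$ is an atom of $\mathcal F_b$. If $f\in Z$ and $v_{b,I}$ is the value of $f_b$ on $I$,
then
\begin{equation}\label{eq:cells}
  (Sf)^2=\sum_{(b,I)}|v_{b,I}|^21_I.
\end{equation}
Write $\langle h\rangle_I$ for the average of $h$ over $I$. The \emph{level} of $(b,I)$ is the
integer $n\ge0$ with $2^n\le\langle g\rangle_I<2^{n+1}$. Let $\Pi_n$ be the coordinate projection
onto the cells of level $n$. It is contractive both for $\|\cdot\|$ and for $|\cdot|_1$.

\begin{lem}\label{lem:levels}
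  There is a constant $C$ such that, for all $f\in Z$,
  \begin{gather}
    \sum_n2^n|\Pi_nf|_1^2\le|f|_g^2\le2\sum_n2^n|\Pi_nf|_1^2,\label{eq:levels-2}\\
    \sum_n\|\Pi_nf\|^p\le\|f\|^p\le C\sum_n\|\Pi_nf\|^p.\label{eq:levels-p}
  \end{gather}
\end{lem}

\begin{proof}
  Integrating~\eqref{eq:cells} against $g$ gives~\eqref{eq:levels-2}. Put $F_n=(S\Pi_nf)^2$. Then
  $\|\Pi_nf\|^p=\|F_n\|_a^a$ and $\|f\|^p=\|\sum_nF_n\|_a^a$. The left inequality
  in~\eqref{eq:levels-p} follows from $\sum_nF_n^a\le(\sum_nF_n)^a$.

  For the right inequality, let $G_m=\{2^m\le g<2^{m+1}\}$, $m\ge0$, and consider a cell $(b,I)$ of
  level $n$. Chebyshev's inequality gives $|I\cap G_m|\le2^{n+1-m}|I|$. On the other hand
  $g\ge\M g/C_0\ge2^n/C_0$ almost everywhere on $I$. So $I\cap G_m$ is a null set unless
  $2^{m+1-n}>1/C_0$. Thus
  \begin{equation*}
    |I\cap G_m|\le\theta_{m-n}|I|,\qquad\text{where}\quad
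    \theta_k=\begin{cases}2^{1-k}&\text{if }2^{k+1}>1/C_0,\\0&\text{otherwise.}\end{cases}
  \end{equation*}

  Fix $1<s<q$, with conjugate exponent $s'$. Let $h\ge0$ with $\|h\|_q=1$, and put $h_m=h1_{G_m}$.
  By H\"older's inequality, on $I$ we have
  \begin{equation*}
    \langle h_m\rangle_I\le\theta_{m-n}^{1/s'}\langle h_m^s\rangle_I^{1/s}
    \le\theta_{m-n}^{1/s'}\big(\M(h_m^s)\big)^{1/s}.
  \end{equation*}
  We multiply by $|v_{b,I}|^2$, integrate over $I$ and sum over the cells of level $n$. Since $\M$
  is bounded on $L^{q/s}$, we obtain
  \begin{equation*}
    \int F_nh_m\le\theta_{m-n}^{1/s'}\int F_n\big(\M(h_m^s)\big)^{1/s}
    \le C_1\theta_{m-n}^{1/s'}\|F_n\|_a\|h_m\|_q.
  \end{equation*}
  The sequence $(\theta_k^{1/s'})_{k\in\mathbb Z}$ is summable, and $\sum_m\|h_m\|_q^q=1$. Summing
  over $m$ and $n$, the inequalities of Young and H\"older yield
  \begin{equation*}
    \int h\sum_nF_n\le C_1\Big(\sum_k\theta_k^{1/s'}\Big)\Big(\sum_n\|F_n\|_a^a\Big)^{1/a}.
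  \end{equation*}
  Taking the supremum over $h$ completes the proof.
\end{proof}

For a closed subspace $W\subset Z$, let $\Sigma_gW$ be the Banach space of all sequences
$(f_k)_{k\in\N}$ in $W$ for which the norm
\begin{equation*}
  \max\Big\{\Big(\sum_k\|f_k\|^p\Big)^{1/p},\ \Big(\sum_k|f_k|_g^2\Big)^{1/2}\Big\}
\end{equation*}
is finite. Shifting the sequence shows that $\Sigma_gW\simeq W\oplus\Sigma_gW$. For the constant
weight, \eqref{eq:rosenthal} with $F_k=(Sf_k)^2$ and~\eqref{eq:stable} give
\begin{equation}\label{eq:unweighted}
  \Sigma_1Z\simeq Z\Big(\bigsqcup_{k\in\N}\sA_\alpha\Big)\compl Z.
\end{equation}

\begin{pro}\label{pro:absorption}
  The space $Z$ absorbs its complemented subspaces.
\end{pro}

\begin{proof}
  Let $P$ be a projection on $Z$ with range $Y$, and take $g$ from Lemma~\ref{lem:weight}. Then $P$
  acts coordinatewise as a bounded projection on $\Sigma_gZ$. Therefore
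  \begin{equation}\label{eq:swallow}
    \Sigma_gZ\simeq\Sigma_gY\oplus\Sigma_g(\ker P)
    \simeq Y\oplus\Sigma_gY\oplus\Sigma_g(\ker P)\simeq Y\oplus\Sigma_gZ.
  \end{equation}

  We claim that $\Sigma_gZ\compl\Sigma_1Z$. As in~\cite{rosenthal}, we raise the Hilbertian norm by
  repeating a vector. Put $N_n=\lceil2^{nq}\rceil$, so that $2^n\le N_n^{1/q}\le2^{n+1}$. Index the
  coordinates of $\Sigma_1Z$ by the triples $(k,n,j)$ with $k\in\N$, $n\ge0$ and $1\le j\le N_n$.
  Define
  \begin{equation*}
    V:\Sigma_gZ\to\Sigma_1Z,\qquad (f_k)_k\mapsto\big(N_n^{-1/p}\,\Pi_nf_k\big)_{k,n,j}.
  \end{equation*}
  Since $1-2/p=1/q$, the left inequalities in~\eqref{eq:levels-2} and~\eqref{eq:levels-p} show that
  $V$ is bounded. For $z=(z_{k,n,j})\in\Sigma_1Z$ put
  \begin{equation*}
    y_{k,n}=N_n^{1/p-1}\sum_{j=1}^{N_n}\Pi_nz_{k,n,j},\qquad Uz=\Big(\sum_ny_{k,n}\Big)_k.
  \end{equation*}
  H\"older's inequality gives
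  \begin{equation*}
    \|y_{k,n}\|^p\le\sum_j\|z_{k,n,j}\|^p
    \qquad\text{and}\qquad
    2^n|y_{k,n}|_1^2\le N_n^{1/q}|y_{k,n}|_1^2\le\sum_j|z_{k,n,j}|_1^2.
  \end{equation*}
  By the right inequalities in~\eqref{eq:levels-2} and~\eqref{eq:levels-p}, the series
  $\sum_ny_{k,n}$ converge and $U:\Sigma_1Z\to\Sigma_gZ$ is bounded. Clearly $UV=\Id$, which proves
  the claim.

  The claim and~\eqref{eq:unweighted} give $Z\simeq\Sigma_gZ\oplus W$ for some Banach space $W$.
  By~\eqref{eq:swallow},
  \begin{equation*}
    Y\oplus Z\simeq Y\oplus\Sigma_gZ\oplus W\simeq\Sigma_gZ\oplus W\simeq Z.\qedhere
  \end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factorization}}\label{subsec:proof-factorization}

Write $\alpha=\beta+n$, where $\beta$ is a limit ordinal and $n<\omega$, and put $X=R_\alpha^E$.
Proposition~\ref{pro:comparison} provides operators
\begin{equation*}
  V_1:Z_\beta\to X,\qquad U_1:X\to Z_\beta,\qquad V_2:X\to Z_\beta,\qquad U_2:Z_\beta\to X
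\end{equation*}
with $U_1V_1=\Id$ and $U_2V_2=\Id$. Let $T$ be an operator on $X$. By
Proposition~\ref{pro:glueing} there are an admissible pair $(Q,J)$ and a scalar $\lambda$ such that
\begin{equation*}
  \|QU_1TV_1J-\lambda\Id\|\le1/4.
\end{equation*}
Since $QU_1V_1J=\Id$, the same estimate holds with $\Id-T$ and $1-\lambda$ in place of $T$ and
$\lambda$. Put $H=T$ if $|\lambda|\ge1/2$, and $H=\Id-T$ otherwise. Then $G=QU_1HV_1J$ is
invertible, with $\|G^{-1}\|\le4$. The operators
\begin{equation*}
  U=U_2G^{-1}QU_1\qquad\text{and}\qquad V=V_1JV_2
\end{equation*}
satisfy $UHV=\Id$ and $\|U\|\|V\|\le4\|U_1\|\|V_1\|\|U_2\|\|V_2\|$. This bound does not depend on
$T$, and for $n=0$ it can be taken to depend only on $E$.\qed

\subsection{Proofs of Theorems~\ref{thm:absorption} and~\ref{thm:primary}}
\label{subsec:proof-primary}

\begin{proof}[Proof of Theorem~\ref{thm:absorption}]
  For $p=2$ we are dealing with a separable infinite dimensional Hilbert space, so let $p\ne2$.
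  Write $\alpha=\beta+n$ as above, and let $Z^p$ denote the space $Z_\beta$ for $E=L^p$.

  If $p>2$, then $Z^p$ absorbs its complemented subspaces by Proposition~\ref{pro:absorption}. Let
  $p<2$, with conjugate exponent $p'$. By Lemma~\ref{lem:stein}, the orthogonal projection
  $(g_b)\mapsto(\cond_bg_b)$ is bounded on $L^p(\ell^2)$ and on $L^{p'}(\ell^2)$. Its ranges are
  $Z^p$ and $Z^{p'}$. Hence $Z^p$ is reflexive and $(Z^p)^*\simeq Z^{p'}$. If $Y\compl Z^p$, then
  $Y^*\compl Z^{p'}$, so $Z^{p'}\oplus Y^*\simeq Z^{p'}$. Passing to the duals gives
  $Z^p\oplus Y\simeq Z^p$.

  In both cases, Proposition~\ref{pro:comparison} and~\eqref{eq:decomposition} show that
  $R_\alpha^p\simeq Z^p$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
  Let $P$ be a projection on $X=R_\alpha^p$. By Theorem~\ref{thm:factorization} there are $U,V$
  with $UHV=\Id$, where $H=P$ or $H=\Id-P$. Thus $HV$ embeds $X$ into $H(X)$, and the restriction
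  of $U$ to $H(X)$ is a left inverse. Hence $X\compl H(X)\compl X$. Theorem~\ref{thm:absorption}
  and~\eqref{eq:decomposition} give $H(X)\simeq X$. The last assertion follows from the results
  of~\cite{BRS,alspach} quoted in Section~\ref{sec:intro}.
\end{proof}

\end{document}
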